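\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ang}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Jac}{Jac}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Strichartz on manifolds]{A short proof of the sharp
Strichartz estimates on non-trapping asymptotically conic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

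\begin{abstract}
We give a short proof of the inequality
$$\|u\|_{L^q_tL^p_z([0,1]\times M)}\le C\|u(0)\|_{L^2(M)}$$
of Hassell, Tao and Wunsch. Here $u$ solves the Schr\"odinger equation on a
non-trapping asymptotically conic manifold $M$, with short or long range
metric, and $(q,p)$ is any admissible pair with $q>2$.

No parametrix is constructed near infinity. The only dispersive estimate used
is the standard one in a co-ordinate chart, at frequency $\kappa$ for a time
$1/\kappa$. A bisection argument reduces the theorem to outgoing solutions,
and the pseudoconformal transformation carries the main part of such a
solution into a fixed compact set.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we give a new proof of the local-in-time Strichartz inequalities
of Hassell, Tao and Wunsch \cite{HTW}. The setting is a smooth complete
Riemannian manifold $(M,g)$ of dimension $n\ge2$ which is \emph{asymptotically
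conic}. This means that outside a compact set $M$ is a product
$(r_0,\infty)\times Y$, with $Y$ a closed manifold, on which
\begin{equation}\label{metric}
g=dr^2+r^2h_{jk}(r,y)\,dy^jdy^k,\qquad h(r,y)=h_\infty(y)+r^{-\delta}e(r,y).
\end{equation}
Here $h_\infty$ is a metric on $Y$, $\delta>0$, and all the derivatives
$(r\pa_r)^k\pa_y^\alpha e$ are bounded. These are the \emph{long range}
metrics of \cite{HTW}. They include the \emph{short range} metrics, for which
$h$ is a smooth function of $1/r$ up to $1/r=0$. The manifold is
\emph{non-trapping} if every geodesic tends to infinity in both directions.

Write $H=-\frac12\Delta_g$. By a \emph{solution} we mean a function
$u(t)=e^{-itH}u(0)$ with $u(0)\in L^2(M)$. A pair of exponents
$2\le q,p\le\infty$ is \emph{admissible} if
\begin{equation}\label{admissible}
\frac2q+\frac np=\frac n2,\qquad (q,p,n)\ne(2,\infty,2).
\end{equation}

\begin{theorem}[Strichartz estimate \cite{HTW}]\label{main}
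Let $M$ be asymptotically conic and non-trapping, with short or long range
metric, and let $(q,p)$ be admissible with $q>2$. Then every solution obeys
$$\|u\|_{L^q([0,1];L^p(M))}\le C_{q,M}\|u(0)\|_{L^2(M)}.$$
\end{theorem}

Let us recall where the difficulty lies. In a co-ordinate chart, a solution of
frequency $\lambda$ obeys the Euclidean estimates for a time $1/\lambda$; this
is due to Staffilani and Tataru \cite{ST} and to Burq, G\'erard and Tzvetkov
\cite{BGT}. Together with local smoothing, it gives the theorem on a compact
set, and by scaling on each annulus $r\sim R$. However, the solution can cross
about $\log\lambda$ dyadic annuli in unit time. Adding up their contributions
costs an epsilon of derivatives, as in the work of Burq \cite{Burq}.

The proofs known to us remove this loss by describing the propagator
accurately across all the annuli. In \cite{HTW} this is done through the
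distance function on thin cones, a calculus of oscillatory integral operators,
and a half-angular smoothing estimate. Mizutani \cite{Miz} and Bouclet and
Mizutani \cite{BM} construct Isozaki--Kitada parametrices, as Bouclet and
Tzvetkov \cite{BT} had done on $\R^n$. Hassell and Zhang \cite{HZ} use the
microlocal structure of the spectral measure. For other parametrices in the
asymptotically flat case, see \cite{RZ}, \cite{Tataru}. The papers \cite{Miz},
\cite{HZ}, \cite{BM} also reach the endpoint $q=2$, and the last two contain
global-in-time estimates. We do not recover those extensions.

Our argument runs as follows. Fix a frequency $\lambda$, and split the data
into outgoing and incoming parts, according to the sign of the generator of
dilations. The first observation is that for $q>2$ it is enough to estimate
\emph{outgoing data forward in time}, and incoming data backward in time. To
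see this, one cuts the time interval at a moment when half of the mass is
outgoing (Lemma \ref{bisection}).

We then divide spacetime into three regions. Where $r\gg\lambda t$, no mass has
yet moved far from its original annulus, so the estimates on the annuli can be
square-summed. Where $r\ll\lambda t$, an outgoing solution has $L^2$ norm
$O((\lambda t)^{-1/2})$, and the short time estimates can be summed because
$q>2$. The main region is $r\sim\lambda t$. The second observation is that the
pseudoconformal change of variables
$$\rho=\frac r{\lambda t},\qquad s=\frac1{\lambda^2t}$$
maps all of it into a \emph{fixed compact set}, on which the equation has
uniformly smooth coefficients in space. A single local estimate, with an error
term controlled by a Morawetz identity, therefore covers all the annuli at
once.\footnote{Semi-classically, a particle which is at $r\sim R$ at time zero
has frequency $O(\lambda R)$ in the new variables, and is seen only for
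$s\lesssim1/(\lambda R)$. This is just the time scale of the short time
estimate.}

The tools are borrowed, mostly from scattering theory. The splitting by the
generator of dilations goes back to Perry \cite{Perry} and Mourre
\cite{Mourre}. Our minimal velocity bound is the simplest case of the method of
Hunziker, Sigal and Soffer \cite{HSS}, with an additional local error term. The
Morawetz estimate \eqref{graf} is Graf's propagation estimate \cite{Graf}; see
also \cite{Nak}. The first half of the proof of Proposition \ref{local} follows
\cite{ST}, and the second half is modelled on the improved propagation
estimates of Derezi\'nski and G\'erard \cite{DG}. Halving the mass to exploit
$q>2$ is the idea behind the Christ--Kiselev lemma \cite{CK}, and one-sided
estimates for outgoing waves are central to \cite{BT}, \cite{Tataru}. The
pseudoconformal transformation is classical. For related uses with variable
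coefficients, see \cite{IS} on wave operators and \cite{OPT} on decay for
weighted data. What we believe to be new are the two observations above, and
the resulting proof.

Besides textbook material (Euclidean Littlewood--Paley theory, local
pseudo-differential calculus, stationary phase), we quote two results: the
abstract Strichartz estimate of \cite{KT}, and Stein's square function
inequality for semigroups \cite{Stein}. Both are stated where they are used.

Section \ref{sec:basic} sets up notation, and Section \ref{sec:local} contains
the local estimate. In Section \ref{sec:cone} we treat the region
$r\gtrsim\lambda t$ for arbitrary solutions, and in Section \ref{sec:out} the
remaining region for outgoing ones. Theorem \ref{main} is proved in Section
\ref{sec:proof}, and some comments follow in Section \ref{sec:remarks}. Two
standard lemmas are proved in Appendices \S\ref{app:wkb} and
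\S\ref{app:comm}.

\section{The geometry at infinity and some basic identities}\label{sec:basic}

The case $q=\infty$ is trivial, so we fix an admissible pair with
$2<q<\infty$. Then $2<p<\infty$, and $p<2n/(n-2)$ if $n\geq3$. Implied
constants depend on $M$, $q$ and fixed cutoff functions, but never on the
frequency $\lambda\ge1$ or on the scales introduced below. We write $\|\cdot\|$
for the norm of $L^2(M)$ and of operators on it. For a spacetime region
$\Gamma$, we write $\|u\|_{L^qL^p(\Gamma)}$ for the mixed norm of
$1_\Gamma u$. As $p,q\ge2$, the square of this norm is subadditive in $\Gamma$.

From \eqref{metric} we need only that, for large $r$,
\begin{equation}\label{hyp}
C^{-1}\le h\le C,\qquad |(r\pa_r)^k\pa_y^\alpha h|\le C_{k,\alpha},\qquad
r\pa_rh\ge-h.
\end{equation}
The first two conditions imply that $M$ has bounded geometry, so that
$H^1(M)\subset L^p(M)$, and that $|\nabla^kr|\lesssim r^{1-k}$. Since
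$\Hess r=\frac12\pa_r(r^2h)$, the third gives
\begin{equation}\label{hess}
\Hess r\ge\frac1{2r}(g-dr^2).
\end{equation}
Replace $r$ by a smoothing of $\max(r,C)$, with $C$ large, and increase $r_0$.
Then $r:M\to[1,\infty)$ is a smooth proper convex function with
$|\nabla r|\le1$. On $\{r\ge r_0\}$ it is the radial co-ordinate, and
\eqref{hyp} and \eqref{hess} hold there.

We also fix a smooth function $F$ on $\R$ such that
$$F=1\text{ on }(-\infty,1],\qquad F=0\text{ on }[2,\infty),\qquad F'=-G^2,$$
where $G\in C_c^\infty(\R)$ is real.

Let $\HH_\lambda$ be the spectral subspace on which
$\frac14\le H/\lambda^2\le4$. Its elements $v$ are smooth, and
$\frac12\lambda^2\|v\|^2\le\|\nabla v\|^2\le8\lambda^2\|v\|^2$. A solution has
\emph{frequency $\lambda$} if $u(0)\in\HH_\lambda$. Choose a real
$\eta\in C_c^\infty(\R)$ with $|\eta|\le5$ and $\eta(x)=x$ on $[\frac14,4]$,
and put
$$K:=\eta(H/\lambda^2),\qquad T:=(1+H/\lambda^2)^{-1}.$$
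Thus $H=\lambda^2K$ on $\HH_\lambda$. For any $\varphi\in C_c^\infty(\R)$, the
operator $\varphi(H/\lambda^2)$ is a $C_c^\infty$ function of $T$. Hence
\begin{equation}\label{fourier}
\varphi(H/\lambda^2)=\int_\R\nu(\xi)e^{i\xi T}\,d\xi
\end{equation}
for a Schwartz function $\nu$ depending only on $\varphi$.

\begin{lemma}[Localized Bernstein inequality]\label{bernstein}
If $v\in\HH_\lambda$, and $\omega$ is a bounded real Lipschitz function on $M$,
then
$$\|\nabla(\omega v)\|\le4\lambda\|\omega v\|+C\|\nabla\omega\|_\infty\|v\|.$$
\end{lemma}

\begin{proof}
The form of $[H,\omega]$ is of first order, and $\|\nabla T\|\lesssim\lambda$.
So $[\omega,T]=\lambda^{-2}T[H,\omega]T$ has norm
$O(\|\nabla\omega\|_\infty/\lambda)$. The same holds for $[\omega,K]$, by
\eqref{fourier} and the bound
$\|[\omega,e^{i\xi T}]\|\le|\xi|\,\|[\omega,T]\|$. Integrating by parts,
\begin{align*}
\|\nabla(\omega v)\|^2&=2\lambda^2\Re\ang{\omega Kv,\omega v}+\|v\nabla\omega\|^2\\
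&\le10\lambda^2\|\omega v\|^2+C\lambda\|\nabla\omega\|_\infty\|v\|\|\omega v\|
+\|\nabla\omega\|_\infty^2\|v\|^2.\qedhere
\end{align*}
\end{proof}

Finally, let $u$ be a solution of frequency $\lambda$, with current
$J:=\Im(\bar u\nabla u)$. The conservation laws
$$\pa_t|u|^2=-\dive J,\qquad
\pa_tJ=-\dive\Re(\nabla u\otimes\nabla\bar u)+\tfrac14\nabla\Delta|u|^2$$
give the \emph{Morawetz identity}
\begin{multline}\label{morawetz}
\frac d{dt}\int_M\big(b_t|u|^2+\nabla b\cdot J\big)\,dg\\
=\int_M\Big(b_{tt}|u|^2+2\nabla b_t\cdot J+\Hess b(\nabla u,\nabla\bar u)
-\tfrac14(\Delta^2b)|u|^2\Big)\,dg.
\end{multline}
We use it for smooth real weights $b(t,z)$ which are affine in $(t,r)$ for large
$r$. It is then justified by multiplying $b$ by $F(r/R)$ and letting
$R\to\infty$.

\section{Local Strichartz estimates}\label{sec:local}

Let $I$ be a compact interval. We consider operators
$L=-\frac12\pa_ja^{jk}(s,x)\pa_k$, for $s\in I$ and $x$ in an open subset of
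$\R^n$, whose coefficients are smooth, real and symmetric, and satisfy
\begin{equation}\label{coeff}
(a^{jk})\ge\Lambda^{-1},\qquad|\pa_x^\alpha a^{jk}|\le\Lambda_\alpha.
\end{equation}
Constants may depend on $\Lambda$ and the $\Lambda_\alpha$, but \emph{not} on
any time derivative of $a^{jk}$. We start from the short time estimate of
\cite{BGT}, \cite{ST}. Its proof is recalled in Appendix \S\ref{app:wkb}.

\begin{lemma}[Short time estimate]\label{short}
Suppose that \eqref{coeff} holds on $I\times\R^n$, and that $a^{jk}=\delta^{jk}$
outside a fixed ball. Let $\kappa\ge1$ and $|I|\le1/\kappa$. If
$w\in C^1(I;L^2)$ has spatial Fourier support in $|\xi|\le2\kappa$, then
$$\|w\|_{L^q(I;L^p)}\lesssim\inf_{s\in I}\|w(s)\|_{L^2}
+\|(i\pa_s-L)w\|_{L^1(I;L^2)}.$$
\end{lemma}

The following consequence needs no frequency localization and no assumption on
the geodesics. The weight $s$ in the last term is the essential point.

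\begin{proposition}[Weighted local estimate]\label{local}
Let $U'\Subset U\subset\R^n$ be fixed bounded open sets, and let
$I\subset[0,1]$. Suppose that \eqref{coeff} holds on $I\times U$, that
$|V|\le\Lambda$, and that $v$ is a smooth solution of $i\pa_sv=(L+V)v$ there.
Then
\begin{equation}\label{local-est}
\|v\|^2_{L^q(I;L^p(U'))}\lesssim\sup_{s\in I}\|v\|^2_{L^2(U)}
+\int_Is\,\|\nabla v\|^2_{L^2(U)}\,ds.
\end{equation}
\end{proposition}

\begin{proof}
Translating $I$ to the left decreases the right side, so we may take
$I=[0,\tau]$. Choose real $\chi_1,\chi_2\in C_c^\infty(U)$ with $\chi_1=1$ on
$U'$ and $\chi_2=1$ near $\supp\chi_1$. Extend the coefficients from a
neighbourhood of $\supp\chi_2$ to $\R^n$, so that Lemma \ref{short} applies. Put
$$w:=\chi_1v,\qquad N(s):=\|\chi_2v(s)\|^2_{H^{1/2}}.$$

We first show that
\begin{equation}\label{st}
\|w\|^2_{L^q(I;L^p)}\lesssim\|w(0)\|_{L^2}^2+\int_0^\tau N\,ds.
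\end{equation}
Let $P_\kappa$, $\kappa=1,2,4,\dots$, be the Littlewood--Paley multipliers on
$\R^n$. With $E:=\chi_1Vv-[L,\chi_1]v$, we have
$$E_\kappa:=(i\pa_s-L)P_\kappa w=P_\kappa E+[P_\kappa,L]w.$$
Clearly $\|E\|^2_{H^{-1/2}}\lesssim N$. For any choice of signs,
$\sum\pm\kappa^{-1/2}P_\kappa$ is of order $-\frac12$, uniformly in the signs,
so its commutator with $L$ is of order $\frac12$. Averaging over the signs, we
obtain
\begin{equation}\label{envelope}
\sum_\kappa\big(\kappa\|P_\kappa w\|^2_{L^2}+\kappa^{-1}\|E_\kappa\|^2_{L^2}\big)
\lesssim N.
\end{equation}
If $\kappa\tau\le1$, apply Lemma \ref{short} on $I$. Otherwise, cut $I$ into
intervals of length between $1/2\kappa$ and $1/\kappa$. Apply the lemma on each
one, bound the infimum by the average, and add the squares. In both cases the
Cauchy--Schwarz inequality gives
$$\|P_\kappa w\|^2_{L^q(I;L^p)}\lesssim\|P_\kappa w(0)\|^2_{L^2}
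+\int_0^\tau\big(\kappa\|P_\kappa w\|^2_{L^2}
+\kappa^{-1}\|E_\kappa\|^2_{L^2}\big)\,ds.$$
Summing by \eqref{envelope} and the Littlewood--Paley inequality proves
\eqref{st}.

It remains to bound $\int N$. We have $N=\ang{Bv,v}$, where
$B=\chi_2\ang D\chi_2$ is of first order and independent of $s$. Since $[L,B]$
is of second order, with kernel supported in $\supp\chi_2\times\supp\chi_2$, the
equation gives $|N'|\lesssim\|v\|^2_{H^1(U)}$. Integrating $N'$ against
$\min(s,\tau-s)$, we find
$$\int_0^{\tau/2}N\,ds\le\int_{\tau/2}^\tau N\,ds+\int_0^\tau s|N'|\,ds.$$
On $[\tau/2,\tau]$ we use the interpolation inequality
$N\lesssim s^{-1}\|v\|^2_{L^2(U)}+s\|v\|^2_{H^1(U)}$. Hence $\int_0^\tau N\,ds$
is bounded by a multiple of the right side of \eqref{local-est}.
\end{proof}

We now transfer this to $M$. Work in $\{r\ge r_0\}$, over one of finitely many
co-ordinate patches of $Y$, and write $dg=m^2\,dr\,dy$. Then
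$$mHm^{-1}=-\frac12\pa_r^2-\frac1{2r^2}\pa_jh^{jk}\pa_k+V_0,$$
where $V_0=\frac1{2m}\big(\pa_r^2m+r^{-2}\pa_j(h^{jk}\pa_km)\big)=O(r^{-2})$.
Given a solution $u$ of frequency $\lambda$, consider the two choices
\begin{align}
\ell&=R,& s&=(t-t_0)/R^2,&\tilde u&=u;\label{scaling}\\
\ell&=\lambda t,& s&=1/(\lambda^2t),&\tilde u&=e^{ir^2/2t}\,\bar u.\label{pc}
\end{align}
In both cases, set $\rho:=r/\ell$ and $v(s,\rho,y):=\ell^{1/2}m\tilde u$. Then
\begin{equation}\label{transformed}
i\pa_sv=-\frac12\pa_\rho^2v-\frac1{2\rho^2}\pa_j\big(h^{jk}(\ell\rho,y)\pa_kv\big)
+\ell^2V_0(\ell\rho,y)\,v.
\end{equation}
For \eqref{scaling} this is immediate. For \eqref{pc} it follows from the
one-dimensional identity
$$\big(i\pa_t+\tfrac12\pa_r^2\big)\big(\ell^{-1/2}e^{ir^2/2t}\bar v\big)
=\ell^{-5/2}e^{ir^2/2t}\big(-i\pa_s+\tfrac12\pa_\rho^2\big)\bar v,$$
because the prefactor does not depend on $y$.

Let $\rho$ range over a fixed compact subinterval of $(0,\infty)$. By
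\eqref{hyp}, equation \eqref{transformed} satisfies the hypotheses of
Proposition \ref{local} uniformly in $\ell$. We also have
$$|ds|=\ell^{-2}dt,\qquad dg\sim\ell^n\,d\rho\,dy,\qquad|v|\sim\ell^{n/2}|u|.$$
By \eqref{admissible}, the $L^qL^p$ norms of $u$ and $v$ on corresponding
regions are therefore comparable. Moreover, on corresponding regions,
\begin{equation}\label{norms}
\|v\|_{L^2}=\|u\|_{L^2},\qquad
\|\nabla_{\rho,y}v\|_{L^2}\lesssim\|u\|_{L^2}+\ell\|\nabla\tilde u\|_{L^2}.
\end{equation}

For $R=1,2,4,\dots$, put $\Omega_R:=\{R\le r\le2R\}$ and
$\Omega_R^*:=\{R/2\le r\le4R\}$. The sets $\Omega_R$ cover $M$.

\begin{corollary}[Estimate on an annulus]\label{annulus}
If $u$ has frequency $\lambda$ and $|I|\le R/\lambda$, then
$$\|u\|_{L^q(I;L^p(\Omega_R))}\lesssim\sup_{t\in I}\|u(t)\|_{L^2(\Omega_R^*)}
+(\lambda R)^{-1}\|u(0)\|.$$
\end{corollary}

\begin{proof}
Let $\Omega'=\{2R/3<r<3R\}$. For $R\ge2r_0$, use \eqref{scaling} with
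$t_0=\min I$, so that $0\le s\le1/(\lambda R)$. By Proposition \ref{local} and
\eqref{norms}, the left side is bounded by a multiple of
$$\sup_{t\in I}\big(\|u\|_{L^2(\Omega')}+\lambda^{-1}\|\nabla u\|_{L^2(\Omega')}\big).$$
For the finitely many smaller $R$, the same bound follows by applying the
proposition to $(\det g)^{1/4}u$ in finitely many charts of $M$. Now use Lemma
\ref{bernstein}, with $\omega$ equal to $1$ on $\Omega'$, supported in
$\Omega_R^*$, and satisfying $|\nabla\omega|\lesssim1/R$.
\end{proof}

\section{The estimate outside a spacetime cone}\label{sec:cone}

From now on $\eps:=10^{-4}$. The result of this section does not use the
non-trapping hypothesis.

\begin{proposition}[Exterior estimate]\label{exterior}
If $u$ has frequency $\lambda$, then
$$\|u\|_{L^qL^p(\{0\le t\le1,\ r\ge\eps\lambda t\})}\lesssim\|u(0)\|.$$
\end{proposition}

\begin{proof}
Normalize $\|u(0)\|=1$, and put $t_1:=4r_0/(\eps\lambda)$. The part of the
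region where $t\le t_1$ and $r\le64\lambda t$ is covered by $O(1)$ applications
of Corollary \ref{annulus}. Two parts remain.

\medskip
\emph{The region $r\ge64\lambda t$.} This meets $\Omega_R$ only at times
$t\le R/(32\lambda)$. Let $d(z)$ be the distance from $r(z)$ to the interval
$[R/2,4R]$, and put
$$N(t):=\int_MF\Big(\frac{8(d+4\lambda t)}R\Big)|u|^2\,dg.$$
Let $\omega$ denote $G$ evaluated at the same argument. Since $|\nabla d|\le1$
and $\omega^2J=\Im(\omega\bar u\nabla(\omega u))$, Lemma \ref{bernstein} gives
$$N'=-\frac8R\int_M\omega^2\big(4\lambda|u|^2+\nabla d\cdot J\big)\,dg
\le\frac8R\|\omega u\|\big(\|\nabla(\omega u)\|-4\lambda\|\omega u\|\big)
\le\frac C{R^2}.$$
So for $0\le t\le R/(32\lambda)$,
$$\|u(t)\|^2_{L^2(\Omega_R^*)}\le N(t)
\le\|u(0)\|^2_{L^2(R/4\le r\le5R)}+C(\lambda R)^{-1}.$$
The right side has sum $O(1)$ over dyadic $R$. We conclude by applying
Corollary \ref{annulus} and adding the squares.

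\medskip
\emph{The region $\eps\lambda t\le r\le64\lambda t$, $t_1\le t\le1$.} We use
the transformation \eqref{pc}, under which this region lies in
$\{0<s\le1,\ \eps\le\rho\le64\}$. Apply Proposition \ref{local}, with $U$
contained in $\{\eps/2<\rho<65\}$. In view of \eqref{norms} and the identity
$s\ell^2|ds|=dt/(\lambda\ell)$, it suffices to prove that
\begin{equation}\label{graf}
\int_{t_1}^1\int_{\eps/2<\rho<65}\ell^{-1}|\nabla\tilde u|^2\,dg\,dt\lesssim\lambda.
\end{equation}

Choose a smooth convex function $\beta$ which vanishes for $\rho\le\eps/4$, has
$\beta',\beta''>0$ on $[\eps/2,65]$, and is affine for large $\rho$. We apply
\eqref{morawetz} with $b=\ell\beta(r/\ell)$, which is supported in
$\{r\ge r_0\}$ for $t\ge t_1$. We have $|b_t|\lesssim\lambda$ and
$|\nabla b|\lesssim1$, so the quantity differentiated in \eqref{morawetz} is
$O(\lambda)$. Also $|\Delta^2b|\lesssim\ell^{-3}\le1$, and
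$$b_{tt}=\frac{r^2}{t^2}\frac{\beta''}\ell,\qquad
\nabla b_t=-\frac rt\frac{\beta''}\ell\nabla r,\qquad
\Hess b=\frac{\beta''}\ell\,dr^2+\beta'\Hess r.$$
The first three terms on the right of \eqref{morawetz} therefore add up to
$$\frac{\beta''}\ell\Big|\pa_ru-i\frac rtu\Big|^2
+\beta'\Hess r(\nabla u,\nabla\bar u).$$
The square here equals $|\pa_r\tilde u|^2$, and the angular derivatives of $u$
and $\tilde u$ have the same modulus. By \eqref{hess}, the expression is thus
non-negative everywhere, and at least $c\ell^{-1}|\nabla\tilde u|^2$ for
$\eps/2<\rho<65$. Integrating in time gives \eqref{graf}.
\end{proof}

\section{Outgoing solutions}\label{sec:out}

The vector field $X:=r\nabla r$ has a complete flow $\Phi_\sigma$, given near
infinity by $(r,y)\mapsto(e^\sigma r,y)$. Let $A=-i(X+\frac12\dive X)$ be the
self-adjoint generator of the unitary group
$$e^{i\sigma A}v:=(\Jac\Phi_\sigma)^{1/2}\,v\circ\Phi_\sigma.$$
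The \emph{outgoing} and \emph{incoming} projections are
$$\Pi_+:=1_{[0,\infty)}(A),\qquad\Pi_-:=1_{(-\infty,0)}(A).$$
Fix real functions $\varphi,\tilde\varphi\in C_c^\infty((\frac14,4))$, with
$\varphi=1$ on $[1,2]$ and $\tilde\varphi=1$ on $\supp\varphi$. Write
$\varphi_\lambda:=\varphi(H/\lambda^2)$ and
$\tilde\varphi_\lambda:=\tilde\varphi(H/\lambda^2)$. Our goal is the following.

\begin{proposition}[One-sided estimates]\label{onesided}
There is a $\lambda_0$ such that, for $\lambda\ge\lambda_0$,
$$\|e^{\mp itH}\varphi_\lambda\Pi_\pm f\|_{L^q([0,1];L^p(M))}\lesssim\|f\|.$$
\end{proposition}

Non-trapping enters through the usual local smoothing effect on compact sets
\cite{CKS}, \cite{Doi}. We include its proof.

\begin{lemma}[Local smoothing]\label{smoothing}
If $\chi\in C_c^\infty(M)$ is real and $u$ has frequency $\lambda$, then
$$\int_0^1\|\chi u\|^2\,dt\lesssim_\chi\lambda^{-1}\|u(0)\|^2.$$
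\end{lemma}

\begin{proof}
Let $\|u(0)\|=1$. We claim that
\begin{equation}\label{gradsmooth}
\int_0^1\|\chi\nabla u\|^2\,dt\lesssim\lambda.
\end{equation}
Suppose first that $\supp\chi\subset\{r>r_0\}$. Take $b=\beta(r)$ in
\eqref{morawetz}, where $\beta$ is convex, zero for $r\le r_0$, affine for large
$r$, and has $\beta',\beta''>0$ on $\supp\chi$. Then $\Hess b\ge c\chi^2g$ by
\eqref{hess}, and \eqref{gradsmooth} follows.

In general, choose $r_1>r_0$ with $\supp\chi\subset\{r<r_1\}$, and
$\chi_1\in C_c^\infty(M)$ equal to $1$ on $\{r\le r_1\}$. Let $\gamma_{z,\zeta}$
be the unit speed geodesic leaving $z$ in the direction of the covector
$\zeta\neq0$, and put
$$a(z,\zeta):=-\chi_1(z)\,|\zeta|\int_0^\infty\chi^2(\gamma_{z,\zeta}(\sigma))\,d\sigma.$$
By non-trapping, $r(\gamma_{z,\zeta}(\sigma))>\max(r(z),r_1)$ for some
$\sigma>0$. This persists for nearby $(z,\zeta)$, and by the convexity of $r$ it
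persists for all larger $\sigma$. Hence $a$ is smooth for $\zeta\ne0$, and it is
homogeneous of degree one. Its derivative along the geodesic flow is
$\chi^2|\zeta|^2$, plus a term supported over $\supp\nabla\chi_1$.

Let $B$ be a compactly supported first order operator with principal symbol
$a$. Choose $\chi_2\in C_c^\infty(\{r>r_0\})$ equal to $1$ on
$\supp\nabla\chi_1$. Then
$$\frac d{dt}\Re\ang{Bu,u}=\Re\ang{i[H,B]u,u}
\ge\|\chi\nabla u\|^2-C\|\chi_2\nabla u\|^2-C\lambda.$$
Since $\ang{Bu,u}=O(\lambda)$, \eqref{gradsmooth} follows from the first case.

Finally, $u_1:=\lambda^2H^{-1}u$ is also a solution of frequency $\lambda$, of
norm at most $4$, and
$$\lambda^2\|\chi u\|^2=\ang{Hu_1,\chi^2u}
\le\tfrac12\|\chi\nabla u_1\|\|\chi\nabla u\|+C\lambda.$$
Now apply \eqref{gradsmooth} to $u$ and $u_1$.
\end{proof}

We also need a standard commutator expansion (cf.\ \cite{HSS}), which is proved
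in Appendix \S\ref{app:comm}.

\begin{lemma}[Commutator expansion]\label{comm}
Let $\phi\in C_c^\infty([0,\infty))$, and let $B$ be either $\phi(H/\lambda^2)$
or multiplication by $\phi(r/R)$. Then $B$ preserves the domain of $A$, and
$B':=i[B,A]$ has norm $O(1)$. If $\Psi'\in C_c^\infty(\R)$ and
$\tilde A=(A-c)/\mu$, then
\begin{gather}
\|[B,\Psi(\tilde A)]\|+\|[B',\Psi(\tilde A)]\|\lesssim\mu^{-1},\label{comm1}\\
\|i[B,\Psi(\tilde A)]-\mu^{-1}\Psi'(\tilde A)B'\|\lesssim\mu^{-2}.\label{comm2}
\end{gather}
The bounds are uniform in $\lambda\ge1$, $R>0$, $\mu>0$ and $c\in\R$.
\end{lemma}

\begin{lemma}[Minimal velocity]\label{minvel}
Let $u(t)=e^{-itH}\varphi_\lambda\Pi_+f$, with $\lambda$ sufficiently large. Then
for $1/\lambda\le t_*\le1$,
$$\|u(t_*)\|_{L^2(r\le10\eps\lambda t_*)}\lesssim(\lambda t_*)^{-1/2}\|f\|.$$
\end{lemma}

\begin{proof}
Let $\|f\|=1$ and $\chi:=F(r/r_0)$. We begin with the Mourre inequality
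\begin{equation}\label{mourre}
\ang{K'v,v}\ge\tfrac18\|v\|^2-16\|\chi v\|^2
\qquad\text{for }v=\tilde\varphi_\lambda v_0,
\end{equation}
where $K'=i[K,A]$. By density we may assume that $v_0$, and hence $v$, lies in
the domain of $A$. Since $\lambda^2Kv=Hv$,
\begin{align*}
\lambda^2\ang{K'v,v}&=i\ang{Av,Hv}-i\ang{Hv,Av}\\
&=\int_M\Big(\Hess(r^2/2)(\nabla v,\nabla\bar v)
-\tfrac14\Delta^2(r^2/2)\,|v|^2\Big)\,dg.
\end{align*}
The second equality is the integration by parts in \eqref{morawetz}, with
$b=r^2/2$; it holds for $F(r/R)v$, and we let $R\to\infty$. By convexity and
\eqref{hess}, we have $\Hess(r^2/2)\ge\frac12(1-\chi^2)g$. By Lemma
\ref{bernstein}, the integral is therefore at least
$$\tfrac14\lambda^2\|v\|^2-16\lambda^2\|\chi v\|^2-C\|v\|^2.$$
This proves \eqref{mourre} for large $\lambda$.

Next we show that $A$ is large on $u(t_*)$. Put $\mu:=\lambda^2t_*/24$, so that
$\mu\gtrsim1$, and
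$$\tilde A(t):=\frac{A-\lambda^2t/8}\mu+2,\qquad
N(t):=\ang{F(\tilde A(t))u(t),u(t)}.$$
As $F(\tilde A(0))\Pi_+=0$, \eqref{comm1} gives $N(0)\lesssim\mu^{-1}$. Using
$u_t=-i\lambda^2Ku$ and Lemma \ref{comm}, we compute
\begin{align*}
\lambda^{-2}N'&=\ang{i[K,F(\tilde A)]u,u}+\tfrac1{8\mu}\|G(\tilde A)u\|^2\\
&=-\mu^{-1}\ang{(K'-\tfrac18)G(\tilde A)u,G(\tilde A)u}+O(\mu^{-2}).
\end{align*}
Let $v:=\tilde\varphi_\lambda G(\tilde A)u$. Since $\tilde\varphi_\lambda u=u$,
\eqref{comm1} shows that, in $L^2$,
$$v=G(\tilde A)u+O(\mu^{-1}),\qquad\chi v=G(\tilde A)\chi u+O(\mu^{-1}).$$
So \eqref{mourre} yields $\lambda^{-2}N'\le C\mu^{-1}\|\chi u\|^2+C\mu^{-2}$.
Integrating over $[0,t_*]$ and using Lemma \ref{smoothing}, we get
$N(t_*)\lesssim\lambda/\mu$. Since $\tilde A(t_*)=A/\mu-1$ and
$F(x)^2\le F(x-1)$, it follows that
\begin{equation}\label{Alarge}
\|F(A/\mu)u(t_*)\|\lesssim(\lambda t_*)^{-1/2}.
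\end{equation}

Finally, put $R:=10\eps\lambda t_*$ and $w:=F(r/R)u(t_*)$. Since
$1-F(x)\le|x|$,
$$\|w\|\le\|F(A/\mu)w\|+\mu^{-1}\|Aw\|.$$
The first term is $O((\lambda t_*)^{-1/2})$, by \eqref{Alarge} and
\eqref{comm1}. For the second, $w$ is supported in $\{r\le2R\}$, so Lemma
\ref{bernstein} gives
$$\|Aw\|\le2R\|\nabla w\|+C\le8\lambda R\|w\|+C.$$
As $8\lambda R/\mu=1920\eps<\frac12$, the term containing $\|w\|$ can be
absorbed on the left. Thus $\|w\|\lesssim(\lambda t_*)^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{onesided}]
Complex conjugation commutes with $H$ and changes $A$ to $-A$, so it suffices to
treat the upper sign. Let $\|f\|=1$ and $u=e^{-itH}\varphi_\lambda\Pi_+f$. By
Proposition \ref{exterior}, only the region $r<\eps\lambda t$ remains. It is
empty for $t\le1/\lambda$.

For integers $1\le k\le\lambda$, let $I_k:=[k/\lambda,(k+1)/\lambda]\cap[0,1]$.
Over $I_k$, the region is covered by the $O(\log(k+1))$ sets $\Omega_R$ with
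$R\le2\eps k$. For these $R$ and for $t\in I_k$ we have
$\Omega_R^*\subset\{r\le10\eps\lambda t\}$. Corollary \ref{annulus} and Lemma
\ref{minvel} then give
$$\|u\|_{L^qL^p(\{t\in I_k,\ r<\eps\lambda t\})}\lesssim k^{-1/2}\log(k+1).$$
The $q$th powers of these bounds are summable, because $q>2$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

The passage from one-sided to two-sided estimates is abstract.

\begin{lemma}[Bisection]\label{bisection}
Let $H$ be a self-adjoint operator on a Hilbert space, and let $\Pi_\pm$ be
orthogonal projections with $\Pi_++\Pi_-=1$. Let $B$ be a bounded operator from
this space to a Banach space $Z$, and let $2<q<\infty$. If
$$\|Be^{\mp itH}\Pi_\pm f\|_{L^q([0,1];Z)}\le C_0\|f\|$$
for all $f$ and both signs, then
$$\|Be^{-itH}f\|_{L^q([0,1];Z)}\le\frac{2^{1/q}C_0}{1-2^{1/q-1/2}}\,\|f\|.$$
\end{lemma}

\begin{proof}
Let $S\le\|B\|<\infty$ be the best constant in the last inequality. By
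unitarity, it is also the best constant on any other interval of length one. Let
$u(t)=e^{-itH}f$ with $\|f\|=1$, and consider the continuous function
$$N(t):=\|\Pi_-u(t)\|^2=1-\|\Pi_+u(t)\|^2.$$
If $N(0)\le\frac12$, put $t_0=0$. Otherwise, if $N(1)\ge\frac12$, put $t_0=1$.
In the remaining case, choose $t_0\in(0,1)$ with $N(t_0)=\frac12$. Write
$$u(t)=e^{-i(t-t_0)H}\Pi_+u(t_0)+e^{-i(t-t_0)H}\Pi_-u(t_0).$$
If $t_0<1$, then $\|\Pi_-u(t_0)\|\le2^{-1/2}$. Applying the hypothesis to the
first term, and the definition of $S$ to the second, gives
$$\|Bu\|_{L^q([t_0,1];Z)}\le C_0+2^{-1/2}S.$$
If $t_0>0$, then $\|\Pi_+u(t_0)\|\le2^{-1/2}$, and we get the same bound on
$[0,t_0]$ by exchanging the roles of the two terms. Hence
$S\le2^{1/q}(C_0+2^{-1/2}S)$. The claim follows, since $1/q<1/2$.
\end{proof}

We apply the lemma with $Z=L^p(M)$ and $B=\varphi_\lambda$, which is bounded by
Sobolev embedding. By Proposition \ref{onesided},
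\begin{equation}\label{dyadic}
\|e^{-itH}f\|_{L^q([0,1];L^p)}\lesssim\|f\|\qquad
\text{whenever }f=1_{[\lambda^2,2\lambda^2]}(H)f,
\end{equation}
uniformly in $\lambda\ge\lambda_0$. For $0<\lambda\le\lambda_0$, the same bound
is immediate from Sobolev embedding.

To sum over frequencies we use Stein's inequality
\cite[Chapter IV, Theorem 10 and its corollaries]{Stein}. Suppose that
$e^{-\sigma H}$ is a symmetric, positivity preserving contraction semigroup on
every Lebesgue space, that it preserves constants, and that $\ker H=0$ in $L^2$.
Then for $1<p<\infty$ and $v\in L^2\cap L^p$,
$$\|v\|_{L^p}\lesssim\Big\|\Big(\int_0^\infty|\sigma He^{-\sigma H}v|^2\,
\frac{d\sigma}\sigma\Big)^{1/2}\Big\|_{L^p}.$$
This applies to $M$, which has bounded geometry and no component of finite
volume.

By density we may assume that $f=u(0)$ has bounded spectrum. For
$j\in\mathbf Z$, put $f_j:=1_{[2^j,2^{j+1})}(H)f$ and
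$c_j(\sigma):=2^j\sigma e^{-2^j\sigma}$. Then $\sum_jc_j(\sigma)\lesssim1$ and
$\int_0^\infty c_j\,d\sigma/\sigma=1$. By Stein's inequality, Minkowski's
inequality, \eqref{dyadic} and Cauchy--Schwarz,
\begin{align*}
\|u\|^2_{L^q([0,1];L^p)}
&\lesssim\int_0^\infty\|e^{-itH}\sigma He^{-\sigma H}f\|^2_{L^q([0,1];L^p)}\,
\frac{d\sigma}\sigma\\
&\lesssim\int_0^\infty\Big(\sum_jc_j(\sigma)\|f_j\|\Big)^2\,\frac{d\sigma}\sigma
\lesssim\sum_j\|f_j\|^2=\|f\|^2.
\end{align*}
Theorem \ref{main} is proved.\qed

\section{Remarks}\label{sec:remarks}

The proof used \eqref{hyp}, but never the convergence of $h(r,\cdot)$ as
$r\to\infty$. This is because Proposition \ref{local} needs no control of the
coefficients in time. Theorem \ref{main} therefore holds on every non-trapping
manifold whose metric near infinity is $dr^2+r^2h$ with $h$ obeying \eqref{hyp}.
An example of such an $h$ is $(2+\sin\log r)h_\infty$.

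The hypothesis $q>2$ is used in the sum over $k$ at the end of Section
\ref{sec:out}, and in Lemma \ref{bisection}. The constant in that lemma tends to
infinity as $q\to2$, so the method does not give the endpoint.

\section{Appendix: The short time estimate}\label{app:wkb}

Here we prove Lemma \ref{short}. This is the WKB argument of \cite{BGT}, and we
repeat it to check that no time derivative of the coefficients is used.

Let $W(s,s')$ be the unitary propagator of $i\pa_s-L$, and let
$\hbar:=1/\kappa$. Take a real $\psi\in C_c^\infty(\R^n)$ equal to $1$ for
$|\xi|\le2$. We claim that, for some $c>0$,
\begin{equation}\label{dispersive}
\|\psi(\hbar D)W(s,s')\psi(\hbar D)\|_{L^1\to L^\infty}\lesssim|s-s'|^{-n/2}
\qquad\text{if }|s-s'|\le c\hbar.
\end{equation}
Recall from \cite[Theorem 1.2]{KT} that if operators $\mathcal U(s)$ are
uniformly bounded on $L^2$, and
$\|\mathcal U(s)\mathcal U(s')^*\|_{L^1\to L^\infty}\lesssim|s-s'|^{-n/2}$, then
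$\|\mathcal U(s)f\|_{L^qL^p}\lesssim\|f\|_{L^2}$. Given \eqref{dispersive}, we
may apply this to $\mathcal U(s)=\psi(\hbar D)W(s,s_0)$, for any $s_0\in I$, on
each of $O(1)$ subintervals of $I$. Since $w=\psi(\hbar D)w$, the lemma then
follows from Duhamel's formula and Minkowski's inequality.

To prove \eqref{dispersive}, write $s=s'+\hbar\tau$, and let $\xi$ range over a
ball containing $\supp\psi$. For $|\tau|\le c$ and $0\le l\le2n$, solve
\begin{gather*}
\pa_\tau\phi+\tfrac12a^{jk}\pa_j\phi\,\pa_k\phi=0,\qquad\phi|_{\tau=0}=x\cdot\xi,\\
\big(\pa_\tau+a^{jk}\pa_j\phi\,\pa_k-(L\phi)\big)b_l=-iLb_{l-1},\qquad
b_l|_{\tau=0}=\delta_{l0}\psi(\xi),
\end{gather*}
with $b_{-1}=0$, by the method of characteristics. Differentiating the
characteristic equations in $(x,\xi)$ involves only the bounds \eqref{coeff}.
It shows that the $b_l$ and $(\phi-x\cdot\xi)/\tau$ are bounded, together with
all their $(x,\xi)$ derivatives. The equation for $\phi$ then gives
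$$\tau^{-1}\pa_\xi^2\phi=-\frac1\tau\int_0^\tau a(s'+\hbar\tau',x)\,d\tau'+O(|\tau|),$$
which is uniformly negative definite if $c$ is small. By stationary phase, the
function
$$k(s,x):=(2\pi\hbar)^{-n}\int e^{i(\phi-x'\cdot\xi)/\hbar}
\sum_{l=0}^{2n}\hbar^lb_l\,d\xi$$
is $O(\hbar^{-n}(|\tau|/\hbar)^{-n/2})=O(|s-s'|^{-n/2})$, uniformly in $x$ and
$x'$.

At $s=s'$ we have $k=\psi(\hbar D)\delta_{x'}$, and by construction
$$(i\pa_s-L)k=-\hbar^{2n}(2\pi\hbar)^{-n}\int e^{i(\phi-x'\cdot\xi)/\hbar}
Lb_{2n}\,d\xi.$$
This is $O(\hbar^n)$. It vanishes for $x$ outside a fixed ball, where $k$ is a
free solution. By Duhamel's formula, $W(s,s')\psi(\hbar D)\delta_{x'}-k$ is thus
$O(\hbar^n)$ in $L^2$. Finally, $\psi(\hbar D)$ is uniformly bounded on
$L^\infty$, and maps $L^2$ to $L^\infty$ with norm $O(\hbar^{-n/2})$. This proves
\eqref{dispersive}.\qed

\section{Appendix: Commutator estimates}\label{app:comm}

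Here we prove Lemma \ref{comm}. Put $B_\sigma:=e^{-i\sigma A}Be^{i\sigma A}$. We
claim that $\sigma\mapsto B_\sigma$ is $C^2$ in norm, with uniformly bounded
derivatives. By the group law it is enough to check this near $\sigma=0$. For
$B=\phi(r/R)$ it is clear, since the functions $X^k\phi(r/R)$ are bounded
uniformly in $R$.

Next consider $T$. A change of variables gives
$$\|\nabla(e^{i\sigma A}v)\|^2=\int_M|dv+v\alpha_\sigma|^2_{g_\sigma}\,dg,$$
where $g_\sigma=(\Phi_\sigma)_*g$ and
$\alpha_\sigma=\frac12(\Phi_\sigma)_*d\log\Jac\Phi_\sigma$. Near infinity
$\Phi_\sigma$ is a dilation. So by \eqref{hyp}, $g_\sigma$, $\alpha_\sigma$ and
their $\sigma$-derivatives are bounded relative to $g$ for $|\sigma|\le1$. It
follows that, as quadratic forms,
$$e^{-i\sigma A}(1+H/\lambda^2)e^{i\sigma A}=T^{-1/2}Q_\sigma T^{-1/2},$$
where $Q_0=1$ and $Q_\sigma$ is a smooth family of bounded operators, uniformly
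in $\lambda\ge1$. Hence $T_\sigma=T^{1/2}Q_\sigma^{-1}T^{1/2}$ is uniformly smooth
near $\sigma=0$. By Duhamel's formula, the first two $\sigma$-derivatives of
$e^{i\xi T_\sigma}$ are $O(1+\xi^2)$. The claim for $B=\phi(H/\lambda^2)$ now
follows from \eqref{fourier}.

In particular $B$ preserves the domain of $A$, and
$\pa_\sigma B_\sigma|_{\sigma=0}=B'$. Fourier inversion gives
$$\Psi(x)-\Psi(0)=\frac1{2\pi}\int\widehat{\Psi'}(\xi)\,\frac{e^{i\xi x}-1}{i\xi}\,d\xi.$$
Also $[B,e^{i\xi\tilde A}]=e^{i\xi\tilde A}(B_{\xi/\mu}-B)$. Therefore, first on
the domain of $A$ and then by continuity,
$$i[B,\Psi(\tilde A)]=\frac1{2\pi}\int\widehat{\Psi'}(\xi)\,e^{i\xi\tilde A}\,
\frac{B_{\xi/\mu}-B}\xi\,d\xi.$$
The same formula holds for $B'$. The bound $B_\sigma-B=O(|\sigma|)$, and its
analogue for $B'$, give \eqref{comm1}. The expansion
$B_\sigma-B=\sigma B'+O(\sigma^2)$ gives \eqref{comm2}.\qed

\begin{thebibliography}{99}

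\bibitem{BM} J.-M. Bouclet and H. Mizutani, \emph{Global in time Strichartz
inequalities on asymptotically flat manifolds with temperate trapping},
arXiv:1602.06287.

\bibitem{BT} J.-M. Bouclet and N. Tzvetkov, \emph{Strichartz estimates for long
range perturbations}, Amer. J. Math. \textbf{129} (2007).

\bibitem{Burq} N. Burq, \emph{Estimations de Strichartz pour des perturbations
\`a longue port\'ee de l'op\'erateur de Schr\"odinger}, S\'eminaire \'E.D.P.,
\'Ecole Polytechnique, 2001--2002.

\bibitem{BGT} N. Burq, P. G\'erard and N. Tzvetkov, \emph{Strichartz
inequalities and the nonlinear Schr\"odinger equation on compact manifolds},
Amer. J. Math. \textbf{126} (2004).

\bibitem{CK} M. Christ and A. Kiselev, \emph{Maximal functions associated to
filtrations}, J. Funct. Anal. \textbf{179} (2001).

\bibitem{CKS} W. Craig, T. Kappeler and W. Strauss, \emph{Microlocal dispersive
smoothing for the Schr\"odinger equation}, Comm. Pure Appl. Math. \textbf{48}
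(1995).

\bibitem{DG} J. Derezi\'nski and C. G\'erard, \emph{Asymptotic completeness in
quantum field theory. Massive Pauli--Fierz Hamiltonians}, Rev. Math. Phys.
\textbf{11} (1999).

\bibitem{Doi} S. Doi, \emph{Smoothing effects of Schr\"odinger evolution groups
on Riemannian manifolds}, Duke Math. J. \textbf{82} (1996).

\bibitem{Graf} G. M. Graf, \emph{Asymptotic completeness for $N$-body
short-range quantum systems: a new proof}, Comm. Math. Phys. \textbf{132}
(1990).

\bibitem{HTW} A. Hassell, T. Tao and J. Wunsch, \emph{Sharp Strichartz estimates
on nontrapping asymptotically conic manifolds}, Amer. J. Math. \textbf{128}
(2006); arXiv:math/0408273.

\bibitem{HZ} A. Hassell and J. Zhang, \emph{Global-in-time Strichartz estimates
on nontrapping, asymptotically conic manifolds}, Anal. PDE \textbf{9} (2016).

\bibitem{HSS} W. Hunziker, I. M. Sigal and A. Soffer, \emph{Minimal escape
velocities}, Comm. Partial Differential Equations \textbf{24} (1999);
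arXiv:math-ph/0002013.

\bibitem{IS} K. Ito and E. Skibsted, \emph{Scattering theory for Riemannian
Laplacians}, J. Funct. Anal. \textbf{264} (2013).

\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J.
Math. \textbf{120} (1998).

\bibitem{Miz} H. Mizutani, \emph{Strichartz estimates for Schr\"odinger
equations on scattering manifolds}, Comm. Partial Differential Equations
\textbf{37} (2012).

\bibitem{Mourre} E. Mourre, \emph{Absence of singular continuous spectrum for
certain self-adjoint operators}, Comm. Math. Phys. \textbf{78} (1981).

\bibitem{Nak} K. Nakanishi, \emph{Energy scattering for nonlinear Klein--Gordon
and Schr\"odinger equations in spatial dimensions 1 and 2}, J. Funct. Anal.
\textbf{169} (1999).

\bibitem{OPT} S.-J. Oh, F. Pasqualotto and N. Tang, \emph{The good commutator
approach to global asymptotics for the Schr\"odinger equation with variable
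coefficients}, arXiv:2608.00268.

\bibitem{Perry} P. Perry, \emph{Mellin transforms and scattering theory. I. Short
range potentials}, Duke Math. J. \textbf{47} (1980).

\bibitem{RZ} L. Robbiano and C. Zuily, \emph{Strichartz estimates for
Schr\"odinger equations with variable coefficients}, M\'em. Soc. Math. Fr.
\textbf{101--102} (2005).

\bibitem{ST} G. Staffilani and D. Tataru, \emph{Strichartz estimates for a
Schr\"odinger operator with nonsmooth coefficients}, Comm. Partial Differential
Equations \textbf{27} (2002).

\bibitem{Stein} E. M. Stein, \emph{Topics in Harmonic Analysis Related to the
Littlewood--Paley Theory}, Annals of Mathematics Studies 63, Princeton, 1970.

\bibitem{Tataru} D. Tataru, \emph{Parametrices and dispersive estimates for
Schr\"odinger operators with variable coefficients}, Amer. J. Math. \textbf{130}
(2008).

\end{thebibliography}

\end{document}
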